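\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Karcher equations for weakly integrable measures]{Generalized Karcher equations for weakly integrable measures and the strong law of large numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 47A64, Secondary 47H07, 46G10, 60F15}
\keywords{operator monotone function, operator mean, Karcher mean, Thompson metric, strong law of large numbers}


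\begin{abstract}
P\'alfia proved that the generalized Karcher equation of a boundedly supported probability measure on the cone of positive definite operators has a unique solution, monotone in the measure. L\'eka and P\'alfia extended this to Bochner integrable data. We show that uniqueness and monotonicity hold as soon as the modulus of the integrand is weakly integrable, and in this generality we give a necessary and sufficient condition for existence. We then determine exactly for which operator monotone functions existence, respectively uniqueness, holds for all measures that give the equation a meaning. For the logarithm both can fail. Finally we prove the strong law of large numbers for these means under a first moment condition, also for stationary ergodic sequences. This removes the $L\log L$ assumption of L\'eka and P\'alfia, and for independent samples the condition is necessary. The main tool is a monotone map, strictly contractive on bounded sets in the Thompson metric, whose fixed points are exactly the solutions of the equation.
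\end{abstract}

\maketitle

\section{Introduction}
Throughout, $E$ is a complex Hilbert space, $S(E)$ is the space of bounded self-adjoint operators on $E$, and $\PP\subseteq S(E)$ is the cone of positive invertible operators. The Thompson metric
$$d_\infty(A,B)=\min\{r\geq0:e^{-r}B\leq A\leq e^rB\}$$
is complete on $\PP$ and induces the norm topology \cite{thompson}. Boundedness of subsets of $\PP$ always refers to this metric.

Means of two elements of $\PP$ are described by the theory of Kubo and Ando \cite{kubo}. In several variables the central example is the Karcher mean \cite{moakher,bhatiaholbrook}, the solution $X$ of $\sum_iw_i\log(X^{-1/2}A_iX^{-1/2})=0$. Its monotonicity was established for matrices in \cite{lawsonlim}, and the power means of \cite{limpalfia} led to its construction in infinite dimensions \cite{lawsonlim1}. P\'alfia \cite{palfia} replaced the logarithm by the members of
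$$\LL=\{f:(0,\infty)\to\mathbb{R}\text{ operator monotone},\ f(1)=0,\ f'(1)=1\}$$
and studied the \emph{generalized Karcher equation}
\begin{equation}\label{eq:GKE}
K_\mu(X):=\int_{\LL\times\PP}f\big(X^{-1/2}AX^{-1/2}\big)\,d\mu(f,A)=0.
\end{equation}
Here $\mu$ is a Borel probability measure and the integral is a weak operator integral. So a \emph{solution} is an $X\in\PP$ for which every matrix coefficient of the integrand is integrable and has integral zero. The main theorem of \cite{palfia} says that if $\mu$ has bounded support, then there is exactly one solution $\Lambda(\mu)$, and it is monotone in $\mu$.

Later work has mostly dealt with a fixed $f\in\LL$ and a probability measure $\sigma$ on $\PP$, that is, with
\begin{equation}\label{eq:GKEf}
\int_{\PP}f\big(X^{-1/2}AX^{-1/2}\big)\,d\sigma(A)=0.
\end{equation}
Hiai and Lim \cite{hiailim} developed an axiomatic theory for boundedly supported measures. For $f=\log$, Lim and P\'alfia \cite{limpalfiaL1} proved existence and uniqueness when $\int d_\infty(I,A)\,d\sigma<\infty$. The most general result we know of is due to L\'eka and P\'alfia \cite[Theorem 6.5, Proposition 6.6]{lekapalfia}, see also \cite[Section 4]{lekapalfia2}. It gives existence, uniqueness and monotonicity under the Bochner condition $\int\|f(A)\|\,d\sigma<\infty$.

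In infinite dimensions the equation is meaningful far beyond this condition, and it is natural to ask whether the theorem of \cite{palfia} holds whenever the integral exists. We answer this question. Call $\mu$ \emph{absolutely integrable} if
\begin{equation}\label{eq:abs}
\int\ip{|f(A)|v}{v}\,d\mu(f,A)<\infty\qquad\text{for every }v\in E.
\end{equation}
For the equations built from the extreme points of $\LL$, which is the form analysed in \cite[Section 6]{palfia}, condition \eqref{eq:abs} is automatic once the integral exists at a single point, see Remark~\ref{R:extreme}. With $f^\pm=\max\{\pm f,0\}$ put
\begin{gather*}
b_-(\mu):=\int|f(0+)|\,d\mu,\qquad b_+(\mu):=\int f(\infty)\,d\mu,\\
\tau_\pm(\mu):=\inf_{X\in\PP}\ \lim_{R\to\infty}\bigg\|\int_{d_\infty(I,A)>R}f^\pm\big(X^{-1/2}AX^{-1/2}\big)\,d\mu\bigg\|.
\end{gather*}
The numbers $b_\pm$ lie in $[1,\infty]$. The numbers $\tau_\pm$ are finite under \eqref{eq:abs}, depend only on the tail of $\mu$, and vanish in the Bochner case. We order $\LL$ pointwise, and write $\mu_1\leq\mu_2$ if $\int u\,d\mu_1\leq\int u\,d\mu_2$ for all bounded continuous increasing real functions $u$ on $\LL\times\PP$. Measures that are ordered in the sense of \cite{palfia} are ordered in this sense.

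\begin{theorem}\label{main1}
Let $\mu$ be an absolutely integrable Borel probability measure on $\LL\times\PP$.
\begin{enumerate}
\item Equation \eqref{eq:GKE} has at most one solution $\Lambda(\mu)$.
\item The solution exists if and only if
\begin{equation}\label{eq:criterion}
\tau_+(\mu)<b_-(\mu)\quad\text{and}\quad\tau_-(\mu)<b_+(\mu).
\end{equation}
\item If $\mu_1\leq\mu_2$ are absolutely integrable and satisfy \eqref{eq:criterion}, then $\Lambda(\mu_1)\leq\Lambda(\mu_2)$.
\end{enumerate}
\end{theorem}

For the logarithm $b_\pm=\infty$, so the Karcher mean exists whenever $|\log A|$ is weakly integrable. Our second result decides, for each $f$, whether \eqref{eq:abs} and \eqref{eq:criterion} can be omitted. We call $0$ and $\infty$ the \emph{ends} of the half-line. We say that $f\in\LL$ is \emph{tame} at an end if it is bounded near that end, or if $\liminf xf'(x)/|f(x)|>0$ as $x$ tends to that end.

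\begin{theorem}\label{main2}
Let $E$ be separable and infinite dimensional, and let $f\in\LL$.
\begin{enumerate}
\item Equation \eqref{eq:GKEf} has at most one solution for every $\sigma$ if and only if $f$ is tame at one end at least.
\item It has a solution for every $\sigma$ that makes $|f(A)|$ weakly integrable if and only if $f$ is tame at both ends or unbounded at both ends.
\item It has a solution for every $\sigma$ that makes $f(A)$ weakly integrable if and only if $f$ is tame at both ends and bounded at one end at least.
\end{enumerate}
The three conditions on $f$ are sufficient on every Hilbert space.
\end{theorem}

Thus for the power means, where $f(x)=(x^t-1)/t$ with $0<|t|\leq1$, the theorem of \cite{palfia} needs nothing but the existence of the integral. For $f(x)=2\log\frac{1+x}2$ existence can fail even under \eqref{eq:abs}. Without \eqref{eq:abs}, the classical Karcher equation can have no solution, and it can have two different solutions.

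Our last result concerns the approximation of $\Lambda(\mu)$ from a sample $(f_n,A_n)_{n\geq1}$. Given $g\in\LL$ and $S_0\in\PP$, define $S_n\in\PP$ recursively as the solution of
\begin{equation}\label{eq:recursion}
\tfrac1nf_n\big(S_n^{-1/2}A_nS_n^{-1/2}\big)+g\big(S_n^{-1/2}S_{n-1}S_n^{-1/2}\big)=0.
\end{equation}
For $f_n=g=\log$ these are the inductive means of Sturm \cite{sturm}, whose almost sure convergence in $\PP$ under a first moment condition is proved in \cite{limpalfiaSLLN}. For $f_n=f$ and $g=\log$ we get the stochastic resolvent iteration of \cite{lekapalfia}. Recently L\'eka and P\'alfia \cite{lekapalfia2} proved its convergence for independent samples when $\|f(A)\|\log^+\|f(A)\|$ is integrable. The logarithmic factor enters in bounding the iterates, and they expressed the belief that a first moment should be enough for this. We confirm it.

\begin{theorem}\label{main3}
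Let $\mu$ be a Borel probability measure concentrated on a separable subset of $\LL\times\PP$, let each $(f_n,A_n)$ have law $\mu$, and let $g\in\LL$.
\begin{enumerate}
\item If $\int\|f(A)\|\,d\mu<\infty$ and the sequence $(f_n,A_n)$ is stationary and ergodic, then almost surely $d_\infty(S_n,\Lambda(\mu))\to0$ for every $S_0$.
\item If $\int\|f(A)\|\,d\mu=\infty$ and the $(f_n,A_n)$ are independent, then almost surely $(S_n)$ is unbounded.
\end{enumerate}
\end{theorem}

In \cite{palfia} the solution is obtained as a limit of induced means, and in \cite{lekapalfia} as the equilibrium of a flow. We rewrite \eqref{eq:GKE} instead as a single fixed point equation $X=P_\mu(X)\#Q_\mu(X)^{-1}$, where $\#$ is the geometric mean, $P_\mu(X)$ is an average of harmonic means of $X$ and $A$, and $Q_\mu(X)^{-1}$ is a harmonic average of their arithmetic means. An iteration of this shape, based on another splitting of the logarithm, was used by Zhang \cite{zhang} to compute the Karcher mean of matrices. With our splitting the map preserves the order.

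Section 2 introduces the splitting, and Section 3 shows that the resulting map contracts bounded sets. Theorems~\ref{main1}, \ref{main2} and \ref{main3} are proved in Sections 4, 5 and 6 respectively. Section 7 contains some closing comments.

\section{Operator monotone functions and representations}
By Loewner's theorem, in the form given in \cite[Corollary 2.1]{palfia}, the formula
\begin{equation}\label{eq:repr}
f(x)=\int_{[0,1]}\ell_s(x)\,d\nu_f(s),\qquad \ell_s(x):=\frac{x-1}{(1-s)x+s},
\end{equation}
sets up a bijection $f\leftrightarrow\nu_f$ between $\LL$ and the probability measures on $[0,1]$. We give $\LL$ the topology of pointwise convergence. Since $\nu_f\mapsto f$ is continuous on a weakly compact set, the bijection is a homeomorphism. Hence $\LL$ is compact and metrizable, and $(f,A)\mapsto f(A)$ is norm continuous. Every $f\in\LL$ is concave and strictly increasing, and
\begin{equation}\label{eq:bounds}
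1-x^{-1}\leq f(x)\leq x-1.
\end{equation}
The function $f^*(x):=-f(1/x)$ is again in $\LL$, and $\ell_s^*=\ell_{1-s}$.

Splitting the numerator in \eqref{eq:repr} gives $f=p_f-q_f$, where
$$p_f(x):=\int_{[0,1]}\frac{x\,d\nu_f(s)}{(1-s)x+s},\qquad q_f(x):=\int_{[0,1]}\frac{d\nu_f(s)}{(1-s)x+s}=p_{f^*}(1/x).$$
The function $p_f$ is positive and operator monotone. Since $p_f\leq1$ on $(0,1]$ and $q_f\leq1$ on $[1,\infty)$, we have
\begin{equation}\label{eq:pq}
f^+\leq p_f\leq1+f^+,\qquad f^-\leq q_f\leq1+f^-.
\end{equation}
For $X,A\in\PP$ define
\begin{align*}
P_f(X,A)&:=X^{1/2}p_f(X^{-1/2}AX^{-1/2})X^{1/2}\\
&\phantom{:}=\int_{[0,1]}\big[(1-s)X^{-1}+sA^{-1}\big]^{-1}d\nu_f(s),\\
Q_f(X,A)&:=X^{-1/2}q_f(X^{-1/2}AX^{-1/2})X^{-1/2}\\
&\phantom{:}=\int_{[0,1]}\big[sX+(1-s)A\big]^{-1}d\nu_f(s).
\end{align*}
Then
\begin{equation}\label{eq:split}
\Psi_f(X,A):=X^{1/2}f(X^{-1/2}AX^{-1/2})X^{1/2}=P_f(X,A)-XQ_f(X,A)X.
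\end{equation}
The integral formulas show that $P_f$ is increasing and $Q_f$ is decreasing in both variables, and that $d_\infty(X,Y)\leq r$ implies
\begin{equation}\label{eq:harnack}
P_f(X,A)\leq e^rP_f(Y,A),\qquad Q_f(X,A)\leq e^rQ_f(Y,A).
\end{equation}
They also show that for every invertible operator $C$
\begin{equation}\label{eq:congr}
\Psi_f(CXC^*,CAC^*)=C\Psi_f(X,A)C^*.
\end{equation}

\begin{lemma}\label{L:lipschitz}
If $d_\infty(I,X)\leq r$, then
\begin{enumerate}
\item $\|f(X^{-1/2}AX^{-1/2})\|\leq e^{2r}(1+\|f(A)\|)$,
\item $\|f(A)\|\leq e^{2r}(1+\|f(X^{-1/2}AX^{-1/2})\|)$,
\item $\|\Psi_f(X,A)-f(A)\|\leq2(e^{3r}-1)(1+\|f(A)\|)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $L=1+\|f(A)\|$, $P=P_f(X,A)$ and $Q=Q_f(X,A)$. By \eqref{eq:pq} the norms of $p_f(A)=P_f(I,A)$ and $q_f(A)=Q_f(I,A)$ are at most $L$. The operator in (1) is the difference of the positive operators $X^{-1/2}PX^{-1/2}$ and $X^{1/2}QX^{1/2}$, each of norm at most $e^{2r}L$ by \eqref{eq:harnack}. This gives (1), and (2) is (1) for the pair $(X^{-1},X^{-1/2}AX^{-1/2})$. For (3), note that $\|P-p_f(A)\|$ and $\|Q-q_f(A)\|$ are at most $(e^r-1)L$ by \eqref{eq:harnack}, while $\|Xq_f(A)X-q_f(A)\|\leq(e^{2r}-1)L$. Hence $\|XQX-q_f(A)\|\leq(e^{3r}-1)L$, and \eqref{eq:split} applies.
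\end{proof}

A map $H$ from a probability space to $S(E)$ is \emph{weakly integrable} if $\ip{Hv}{v}$ is integrable for all $v\in E$. By polarization, the closed graph theorem and uniform boundedness, there is then a constant $M$ with
\begin{equation}\label{eq:weakbound}
\int|\ip{Hv}{w}|\leq M\|v\|\|w\|\qquad(v,w\in E).
\end{equation}
So the weak integral of $H$ belongs to $S(E)$.

\begin{lemma}\label{L:abs}
For any $X\in\PP$ the following are equivalent:
\begin{enumerate}
\item $\mu$ is absolutely integrable,
\item $P_f(X,A)$ and $Q_f(X,A)$ are weakly $\mu$-integrable,
\item $|f(X^{-1/2}AX^{-1/2})|$ is weakly $\mu$-integrable.
\end{enumerate}
\end{lemma}
\begin{proof}
Conditions (2) and (3) are equivalent by \eqref{eq:pq}. Condition (2) does not depend on $X$ by \eqref{eq:harnack}, and (3) for $X=I$ is (1).
\end{proof}

\begin{remark}\label{R:extreme}
Suppose there is a constant $c\geq0$ such that $\mu$-almost every $f$ satisfies $f\leq c$ or $f\geq-c$. Then $|f|\leq2c-f$ or $|f|\leq2c+f$, so
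$$\ip{|f(B)|v}{v}\leq2c\|v\|^2+|\ip{f(B)v}{v}|\qquad(B\in\PP).$$
Hence $\mu$ is absolutely integrable as soon as $K_\mu(X)$ exists for one $X$. This applies to a fixed $f$ bounded at one end. With $c=2$ it also applies to every measure carried by $\{\ell_s:0\leq s\leq1\}\times\PP$.
\end{remark}

\begin{remark}\label{R:dual}
Let $\mu^*$ be the image of $\mu$ under $(f,A)\mapsto(f^*,A^{-1})$. Then $K_{\mu^*}(X^{-1})=-K_\mu(X)$, $b_\pm(\mu^*)=b_\mp(\mu)$ and $\tau_\pm(\mu^*)=\tau_\mp(\mu)$. Also $f$ is tame, or bounded, at $0$ exactly when $f^*$ is so at $\infty$. We refer to this symmetry as \emph{duality}.
\end{remark}

\section{Contraction property of the fixed point map}
In this section $\mu$ is absolutely integrable. By Lemma~\ref{L:abs} we may define
$$P_\mu(X):=\int P_f(X,A)\,d\mu,\qquad Q_\mu(X):=\int Q_f(X,A)\,d\mu.$$
These operators lie in $\PP$, because both integrands are at least $e^{-r}I$ when $X$ and $A$ are within distance $r$ of $I$.

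Recall that the geometric mean $A\#B=A^{1/2}(A^{-1/2}BA^{-1/2})^{1/2}A^{1/2}$ is symmetric and increasing in both variables \cite{kubo}. It satisfies $(aA)\#(bB)=\sqrt{ab}\,(A\#B)$ for $a,b>0$, and $P\#Q^{-1}$ is the only $X\in\PP$ with $XQX=P$.

\begin{definition}
The \emph{fixed point map} of $\mu$ is $T_\mu(X):=P_\mu(X)\#Q_\mu(X)^{-1}$.
\end{definition}

\begin{lemma}\label{L:T}
The map $T_\mu$ is increasing and nonexpansive for $d_\infty$. Its fixed points are exactly the solutions of \eqref{eq:GKE}. Moreover $K_\mu(X)\leq0$ implies $T_\mu(X)\leq X$, and $K_\mu(X)\geq0$ implies $T_\mu(X)\geq X$.
\end{lemma}
\begin{proof}
Both $P_\mu(\cdot)$ and $Q_\mu(\cdot)^{-1}$ are increasing, and they are nonexpansive by \eqref{eq:harnack}. Hence so is their geometric mean. By \eqref{eq:split},
$$X^{1/2}K_\mu(X)X^{1/2}=P_\mu(X)-XQ_\mu(X)X,$$
which identifies the fixed points. If $K_\mu(X)\leq0$, then
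$$T_\mu(X)\leq(XQ_\mu(X)X)\#Q_\mu(X)^{-1}=X,$$
and the opposite inequality is treated in the same way.
\end{proof}

The next proof uses the fact that adding a fixed positive definite operator contracts bounded sets strictly, as do \cite[Section 4]{palfia} and \cite[Lemma 3.6]{hiailim}. Here the gain is taken from a bounded part of $\mu$ only.

\begin{theorem}\label{T:contraction}
For every $r>0$ there is $\rho<1$ such that
$$d_\infty(T_\mu(X),T_\mu(Y))\leq\rho\,d_\infty(X,Y)$$
whenever $d_\infty(I,X)\leq r$ and $d_\infty(I,Y)\leq r$.
\end{theorem}
\begin{proof}
Enlarging $r$, we may assume that $\Omega=\{(f,A):d_\infty(I,A)\leq r\}$ has measure at least $1/2$. Let $X,A$ be within distance $r$ of $I$, and let $c\geq1$ and $s\in[0,1]$. The operator $H=(1-s)X^{-1}+sA^{-1}$ satisfies $H\leq e^rI\leq e^{2r}A^{-1}$, so
$$(1-s)X^{-1}+csA^{-1}\geq\big(1+(c-1)se^{-2r}\big)H.$$
By convexity, $c/(1+(c-1)u)\leq c-(c-1)u$ for $u\in[0,1]$. Taking inverses we obtain
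\begin{equation}\label{eq:gain}
\big[(1-s)(cX)^{-1}+sA^{-1}\big]^{-1}\leq cH^{-1}-(c-1)se^{-3r}I.
\end{equation}
We integrate \eqref{eq:gain} over $\Omega$ and use \eqref{eq:harnack} on the complement. This gives
$$P_\mu(cX)\leq cP_\mu(X)-(c-1)ae^{-3r}I,\qquad a:=\int_\Omega\int_{[0,1]}s\,d\nu_f(s)\,d\mu.$$
Using \eqref{eq:gain} for $(X^{-1},A^{-1},1-s)$ in place of $(X,A,s)$ gives likewise
$$Q_\mu(X/c)\leq cQ_\mu(X)-(c-1)a'e^{-3r}I,\qquad a':=\mu(\Omega)-a.$$
Let $M=1+\|P_\mu(I)\|+\|Q_\mu(I)\|$ and $\kappa=e^{-4r}/M$. Since $P_\mu(X)$ and $Q_\mu(X)$ are at most $e^rMI$, we get
\begin{align*}
P_\mu(cX)&\leq(c-(c-1)a\kappa)P_\mu(X),\\
Q_\mu(X/c)&\leq(c-(c-1)a'\kappa)Q_\mu(X).
\end{align*}

Now let $X,Y$ be as in the statement, $t=d_\infty(X,Y)\leq2r$ and $c=e^t$. From $Y\leq cX$ we get $P_\mu(Y)\leq P_\mu(cX)$ and $Q_\mu(X)\leq Q_\mu(Y/c)$. As $a+a'\geq1/2$, it follows that
\begin{align*}
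T_\mu(Y)&\leq\sqrt{(c-(c-1)a\kappa)(c-(c-1)a'\kappa)}\;T_\mu(X)\\
&\leq\big(c-(c-1)\kappa/4\big)T_\mu(X).
\end{align*}
The same holds with $X$ and $Y$ exchanged. Using $1-e^{-t}\geq t/(1+t)$ we conclude that
$$d_\infty(T_\mu(X),T_\mu(Y))\leq t-\frac\kappa4(1-e^{-t})\leq\Big(1-\frac{\kappa}{4(1+2r)}\Big)t.$$
\end{proof}

\begin{corollary}\label{C:comparison}
Equation \eqref{eq:GKE} has at most one solution. If $K_\mu(Y)\geq0\geq K_\mu(Z)$ for some $Y,Z\in\PP$, then the solution $\Lambda(\mu)$ exists and $Y\leq\Lambda(\mu)\leq Z$. In that case $T_\mu^{\circ n}(X)\to\Lambda(\mu)$ geometrically in $d_\infty$ for every $X\in\PP$.
\end{corollary}
\begin{proof}
Uniqueness follows from Lemma~\ref{L:T} and Theorem~\ref{T:contraction}. Given $Y,Z$, the sequence $Y_n=T_\mu^{\circ n}(Y)$ increases and $Z_n=T_\mu^{\circ n}(Z)$ decreases. With $c=e^{d_\infty(Y,Z)}$, nonexpansiveness gives
$$Y\leq Y_n\leq cZ_n\leq cZ.$$
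So both orbits are bounded, hence Cauchy by Theorem~\ref{T:contraction}. Their limits are fixed points, so they coincide, and this proves the second assertion. Every other orbit stays in a ball around $\Lambda(\mu)$, so Theorem~\ref{T:contraction} also gives the last one.
\end{proof}

\section{Generalized operator means of absolutely integrable measures}
By Corollary~\ref{C:comparison}, existence amounts to finding points at which $K_\mu$ has a sign. This is decided by the tail of $\mu$.

\begin{proposition}\label{P:barrier}
Let $\mu$ be absolutely integrable. There is $Z\in\PP$ with $K_\mu(Z)\leq0$ if and only if $\tau_+(\mu)<b_-(\mu)$.
\end{proposition}
\begin{proof}
Assume $\tau_+(\mu)<b_-(\mu)$. By monotone convergence there are $X\in\PP$ and $R<\infty$ such that
$$\beta:=\bigg\|\int_{d_\infty(I,A)>R}f^+(X^{-1/2}AX^{-1/2})\,d\mu\bigg\|<\int_{d_\infty(I,A)\leq R}|f(0+)|\,d\mu.$$
Put $k=e^R\|X^{-1}\|$. For $c\geq1$ we have
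$$K_\mu(cX)\leq\bigg(\beta+\int_{d_\infty(I,A)\leq R}f(k/c)\,d\mu\bigg)I.$$
As $c\to\infty$, $f(k/c)$ decreases to $f(0+)=-|f(0+)|$. So the right hand side is negative for large $c$.

Conversely, let $K_\mu(Z)\leq0$. Since $\tau_+(\mu)$ is finite, we may assume $b_-(\mu)<\infty$. Then
\begin{align*}
\int f^+(Z^{-1/2}AZ^{-1/2})\,d\mu&\leq\int f^-(Z^{-1/2}AZ^{-1/2})\,d\mu\\
&\leq\bigg(\int\big|f\big(e^{-d_\infty(Z,A)}\big)\big|\,d\mu\bigg)I.
\end{align*}
The last integrand is everywhere strictly smaller than $|f(0+)|$. Hence $\tau_+(\mu)<b_-(\mu)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
Part (1) is contained in Corollary~\ref{C:comparison}. By Proposition~\ref{P:barrier} and duality, \eqref{eq:criterion} holds exactly when there are $Y,Z\in\PP$ with $K_\mu(Y)\geq0\geq K_\mu(Z)$. By Corollary~\ref{C:comparison} this is equivalent to the existence of a solution, which proves (2).

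For fixed $X$ and $v$ the function $(f,A)\mapsto\ip{f(X^{-1/2}AX^{-1/2})v}{v}$ is continuous, increasing and integrable for $\mu_1$ and $\mu_2$. Truncating it at $\pm n$ and letting $n\to\infty$, we see that $K_{\mu_1}(X)\leq K_{\mu_2}(X)$. So Corollary~\ref{C:comparison} applies to $\mu_2$ with $Y=\Lambda(\mu_1)$ and $Z=\Lambda(\mu_2)$, and (3) follows.
\end{proof}

\begin{corollary}\label{C:exist}
Equation \eqref{eq:GKE} has exactly one solution if $\int\|f(A)\|\,d\mu<\infty$, and also if $\mu$ is absolutely integrable and $b_-(\mu)=b_+(\mu)=\infty$.
\end{corollary}
\begin{proof}
In the first case $\tau_\pm(\mu)=0$, and in the second $\tau_\pm(\mu)<\infty$.
\end{proof}

\begin{example}
Write $u\otimes v$ for the operator $y\mapsto\ip{y}{v}u$. Let $u_1,u_2,\ldots$ be unit vectors, not necessarily orthogonal, such that $\sum_nu_n\otimes u_n$ is bounded. Let $\sigma$ give mass $2^{-n}$ to $\exp(2^nu_n\otimes u_n)$. Then $\int d_\infty(I,A)\,d\sigma=\infty$, so the results of \cite{limpalfiaL1,lekapalfia} do not apply. Nevertheless $\sigma$ has a unique Karcher mean by Corollary~\ref{C:exist}.
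\end{example}

\section{Generalized Karcher equations for a fixed function}
We now fix $f\in\LL$ and study \eqref{eq:GKEf}, which is \eqref{eq:GKE} for $\mu=\delta_f\times\sigma$. Tameness enters through the following alternative.

\begin{lemma}\label{L:tame}
Let $f(\infty)=\infty$.
\begin{enumerate}
\item If $f$ is tame at $\infty$, there are $\gamma,c_0>0$ such that $f^+(x/c)\leq c^{-\gamma}f^+(x)+c_0$ for all $x>0$ and $c\geq1$.
\item Otherwise there are $a_n\to\infty$ such that $f(ca_n)/f(a_n)\to1$ for every $c>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For some $\gamma>0$ and $x_0>1$ the function $x^{-\gamma}f(x)$ increases on $[x_0,\infty)$. Take $c_0=f(x_0)$ and distinguish the cases $x/c\geq x_0$ and $x/c<x_0$.

(2) Choose $x_n\to\infty$ with $\varepsilon_n:=x_nf'(x_n)/f(x_n)\to0$. By concavity, $f(x_n)\leq f(y)\leq(1+\varepsilon_n^{1/2})f(x_n)$ for $x_n\leq y\leq\varepsilon_n^{-1/2}x_n$. Take $a_n=\varepsilon_n^{-1/4}x_n$.
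\end{proof}

One tame end gives monotonicity, and so uniqueness, with no assumption on the measures.

\begin{proposition}\label{P:unique}
Let $f$ be tame at one end at least. Let $A\leq B$ be $\PP$-valued random variables on a common probability space, and let $X$ and $Y$ solve \eqref{eq:GKEf} for the laws of $A$ and $B$ respectively. Then $X\leq Y$.
\end{proposition}
\begin{proof}
If $f$ is bounded at one end, this follows from Remark~\ref{R:extreme} and Theorem~\ref{main1}. By duality we may therefore assume that Lemma~\ref{L:tame}(1) applies, and by \eqref{eq:congr} that $Y=I$. Suppose that $\alpha:=\|X\|>1$, and put $C=X/\alpha$, $p=p_f$, $q=q_f$. We have $P_f(X,A)\leq P_f(\alpha I,B)=\alpha p(B/\alpha)$ and $Q_f(X,A)\geq Q_f(\alpha I,\alpha B)=\alpha^{-1}q(B)$. Hence
\begin{equation}\label{eq:pointwise}
\alpha^{-1}\Psi_f(X,A)\leq p(B/\alpha)-Cq(B)C.
\end{equation}

We first show that $p(B)$ is weakly integrable on a spectral subspace at the top of the spectrum of $C$. With $\theta=\alpha^{-\gamma}<1$, Lemma~\ref{L:tame} and \eqref{eq:pq} give $p(x/\alpha)\leq\theta p(x)+1+c_0$. Inserting this and $q=p-f$ into \eqref{eq:pointwise} yields
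\begin{equation}\label{eq:selfimprove}
Cp(B)C\leq\theta p(B)+H,
\end{equation}
where $H:=(1+c_0)I+Cf(B)C-\alpha^{-1}\Psi_f(X,A)$ is weakly integrable. Choose $\beta\in(\sqrt\theta,1)$. Let $E_0$ be the spectral subspace of $C$ for $[\beta,1]$, and let $D$ be the inverse of $C|_{E_0}$, so that $\|D\|\leq1/\beta$. For $v\in E_0$ we evaluate \eqref{eq:selfimprove} at $Dv,\ldots,D^nv$ in turn and obtain
$$\ip{p(B)v}{v}\leq\theta^n\ip{p(B)D^nv}{D^nv}+\sum_{k=1}^n\theta^{k-1}|\ip{HD^kv}{D^kv}|.$$
The first term on the right is at most $(\theta/\beta^2)^n\|p(B)\|\|v\|^2$, so it tends to $0$ at every sample point. We let $n\to\infty$ and then take expectations. By \eqref{eq:weakbound} for $H$,
$$\mathbb{E}\ip{p(B)v}{v}\leq M\|v\|^2\sum_{k\geq1}\theta^{k-1}\beta^{-2k}<\infty.$$
Since $\mathbb{E}f(B)=0$, the compressions of $p(B)$ and $q(B)$ to $E_0$ thus have a common weak expectation $N\in S(E_0)$.

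The function $p$ is strictly increasing, because $f(\infty)=\infty$ excludes $\nu_f=\delta_0$. So the positive operator $p(B)-p(B/\alpha)$ is bounded below by a positive multiple of $I$ on each event $\{d_\infty(I,B)\leq r\}$. Taking expectations in \eqref{eq:pointwise}, we find $\delta>0$ with
$$0\leq\ip{Nv}{v}-\delta\|v\|^2-\ip{NCv}{Cv}\qquad(v\in E_0).$$
This is impossible, since there are unit vectors $v_n\in E_0$ with $Cv_n-v_n\to0$. Hence $X\leq I$.
\end{proof}

In the three constructions below $E$ is separable and infinite dimensional. The first one rests on a property of $2\times2$ matrices.

\begin{lemma}\label{L:2x2}
Let $f$ be tame at neither end, and let $W=\diag(\xi,\xi')$ with $0<\xi<\xi'$. For every $L$ there is a positive definite $2\times2$ matrix $B$ with
$$f(B)_{11}=0\qquad\text{and}\qquad f(W^{-1/2}BW^{-1/2})_{11}\geq L.$$
\end{lemma}
\begin{proof}
Let $a$ and $a'$ tend to infinity along the sequences that Lemma~\ref{L:tame}(2) provides for $f$ and $f^*$. Put $t=f(a)$ and $t'=f^*(a')$, and choose $\phi$ such that
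$$t\cos^2\phi=t'\sin^2\phi=m:=\frac{tt'}{t+t'}.$$
Note that $m\to\infty$. With $y=(\cos\phi,\sin\phi)$ and $y'=(-\sin\phi,\cos\phi)$ let
$$B=a\,y\otimes y+(a')^{-1}y'\otimes y'.$$
Then $f(B)_{11}=t\cos^2\phi-t'\sin^2\phi=0$.

Let $M=W^{-1/2}BW^{-1/2}$, and let $\Pi,\Pi'$ be the orthogonal projections onto the lines through $W^{-1/2}y$ and $W^{1/2}y'$. With $\lambda=\xi/\xi'<1$ and $\Delta=\cos^2\phi+\lambda\sin^2\phi\leq1$ we have
$$\Pi_{11}=\frac{\cos^2\phi}\Delta,\qquad\Pi'_{11}=\frac{\lambda\sin^2\phi}\Delta.$$
Once $a\geq\xi'$, we have $M\geq(a/\xi')\Pi$ and $M^{-1}\leq a'\xi'\Pi'+I$. The functions $p_f$ and $p_{f^*}$ extend to nonnegative operator monotone functions on $[0,\infty)$. So by \eqref{eq:pq}
\begin{align*}
p_f(M)&\geq f(a/\xi')\Pi=(1+o(1))\,t\,\Pi,\\
q_f(M)=p_{f^*}(M^{-1})&\leq\big(1+f^*(1+a'\xi')\big)\Pi'+I=(1+o(1))\,t'\,\Pi'+I.
\end{align*}
Therefore $f(M)_{11}\geq(1-\lambda+o(1))m/\Delta-1\to\infty$.
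\end{proof}

We place these matrices on the edges of a tree. Rapid branching will keep the integrals weakly convergent.

\begin{proposition}\label{P:tree}
If $f$ is tame at neither end, there is a discrete probability measure $\sigma$ on $\PP$ for which \eqref{eq:GKEf} is solved both by $I$ and by an operator $X\geq2I$.
\end{proposition}
\begin{proof}
Let $\xi_k=3-2^{-k}$ and $W_k=\diag(\xi_k,\xi_{k+1})$ for $k\geq0$. We construct by induction the finite levels $V_k$ of a rooted tree, together with numbers $g_k,h_k\in[-\frac18,\frac18]$. The level $V_0$ consists of the root, and $g_0=h_0=0$.

Given $V_k,g_k,h_k$, put
$$d_k:=f^{-1}(-2h_k),\qquad c_k:=-\tfrac12f(d_k/\xi_k)-\tfrac12f(1/\xi_k)-g_k.$$
By \eqref{eq:bounds} we have $d_k\in[\frac12,2]$, $f(d_k/\xi_k)\in[-5,0]$ and $f(1/\xi_k)\in[-2,-\frac12]$. Hence $0<c_k<4$. By Lemma~\ref{L:2x2} there is a positive definite $B_k$ such that the matrices
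$$H_k:=f(B_k),\qquad G_k:=f(W_k^{-1/2}B_kW_k^{-1/2})-f(W_k^{-1})$$
satisfy $(H_k)_{11}=0$ and $(G_k)_{11}\geq2^{k+4}|V_k|$. Put $w_k=c_k/(G_k)_{11}$, and choose an integer $N_k\geq1$ with
\begin{equation}\label{eq:branching}
w_k(\|G_k\|+\|H_k\|)\leq\tfrac18\sqrt{N_k}.
\end{equation}
Give each vertex of $V_k$ exactly $N_k$ children, which form $V_{k+1}$, and set
$$g_{k+1}:=\frac{w_k}{N_k}(G_k)_{22},\qquad h_{k+1}:=\frac{w_k}{N_k}(H_k)_{22}.$$
These numbers lie in $[-\frac18,\frac18]$ by \eqref{eq:branching}, so the induction continues.

Identify $E$ with $\ell^2(\bigcup_kV_k)$. Let $X$ and $D$ be the diagonal operators with entries $\xi_k$ and $d_k$ on $V_k$. For a $2\times2$ matrix $F$ write $F^{(\pm)}=\diag(1,\pm1)F\diag(1,\pm1)$. For $u\in V_k$ and a child $v$ of $u$, let $A_{uv}^\pm\in\PP$ act as $B_k^{(\pm)}$ on the coordinates $(u,v)$ and as the identity on all others. Give each $A_{uv}^\pm$ the mass $w_k/(2N_k)$. These masses add up to
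$$\sum_k|V_k|w_k\leq\sum_k2^{-k-2}=\tfrac12.$$
Give mass $\frac12$ to $D$ and the remaining mass to $I$. This defines $\sigma$. We have
$$f(A_{uv}^\pm)=H_k^{(\pm)}\oplus0,\qquad f(X^{-1/2}A^\pm_{uv}X^{-1/2})=f(X^{-1})+\big(G_k^{(\pm)}\oplus0\big).$$

Let $F_k$ stand for $G_k$ or for $H_k$. For $y\in E$ and $u\in V_k$, summing over the children $v$ of $u$ and using \eqref{eq:branching}, we get
\begin{align*}
\sum_{v,\pm}\frac{w_k}{2N_k}\big|\ip{(F_k^{(\pm)}\oplus0)y}{y}\big|
&\leq4|y_u|^2+\frac1{8\sqrt{N_k}}\sum_v\big(2|y_u||y_v|+|y_v|^2\big)\\
&\leq5|y_u|^2+\sum_v|y_v|^2.
\end{align*}
The sum over all vertices $u$ is at most $6\|y\|^2$. So the integrand of \eqref{eq:GKEf} is weakly integrable both at $I$ and at $X$.

In both integrals the off-diagonal entries vanish, because the two signs cancel. At a vertex of $V_k$ the diagonal entries are, respectively,
$$\tfrac12f(d_k)+h_k=0$$
and
$$\tfrac12f(d_k/\xi_k)+\tfrac12f(1/\xi_k)+w_k(G_k)_{11}+g_k=0.$$
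Thus $I$ and $X$ are solutions.
\end{proof}

We turn to existence. The next result also shows that the inequalities in \eqref{eq:criterion} have to be strict.

\begin{proposition}\label{P:simplex}
Let $f$ be bounded at $0$ and not tame at $\infty$. There is a discrete $\sigma$ such that $\mu=\delta_f\times\sigma$ is absolutely integrable, $\tau_+(\mu)=b_-(\mu)$, and \eqref{eq:GKEf} has no solution.
\end{proposition}
\begin{proof}
Let $b=|f(0+)|$ and $h=f+b>0$. By Lemma~\ref{L:tame}(2) there are $x_n>1$, $n\geq1$, with
$$h(x_n)\geq(n+1)2^nb,\qquad f(16^nx_n)\leq(1+\tfrac1n)h(x_n).$$
Write $E=\mathbb{C}e_0\oplus\bigoplus_{n\geq1}E_n$ with $\|e_0\|=1$ and $\dim E_n=n$, and let $\Pi_n$ be the projection onto $E_n$. Let the unit vectors $v_{n0},\ldots,v_{nn}\in E_n$ be the vertices of a regular simplex, so that $\sum_jv_{nj}=0$ and $\sum_jv_{nj}\otimes v_{nj}=(1+\frac1n)\Pi_n$. Put
$$u_{nj}=\sqrt{1-4^{-n}}\,v_{nj}+2^{-n}e_0,\qquad A_{nj}=I+(16^nx_n-1)\,u_{nj}\otimes u_{nj}.$$
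Let $\sigma$ give mass $b/h(x_n)$ to each $A_{nj}$ and the remaining mass to $I$. Then
$$\sum_{j=0}^n\frac b{h(x_n)}|f(A_{nj})|\leq b(1+\tfrac1n)^2\Pi_n+2b(n+1)4^{-n}e_0\otimes e_0.$$
Summing over $n$ shows that $\mu$ is absolutely integrable and that $\tau_+(\mu)\leq b=b_-(\mu)$.

Suppose that $X$ is a solution, that is, $\int h(X^{-1/2}AX^{-1/2})\,d\sigma=bI$. Keeping one atom only, we get $h(X^{-1/2}A_{nj}X^{-1/2})\leq h(x_n)I$, and so $X^{-1/2}A_{nj}X^{-1/2}\leq x_nI$. Since $A_{nj}\geq16^nx_n\,u_{nj}\otimes u_{nj}$, this forces $\|X^{-1/2}u_{nj}\|\leq4^{-n}$. The average of $u_{n0},\ldots,u_{nn}$ is $2^{-n}e_0$. Hence $\|X^{-1/2}e_0\|\leq2^{-n}$ for all $n$, which is absurd. Finally $b_+(\mu)=\infty$, so Theorem~\ref{main1} gives $\tau_+(\mu)\geq b_-(\mu)$.
\end{proof}

\begin{proposition}\label{P:star}
If $f$ is unbounded at both ends, there is a discrete $\sigma$ such that $f(A)$ is weakly integrable and \eqref{eq:GKEf} has no solution.
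\end{proposition}
\begin{proof}
Here $f$ maps $(0,\infty)$ onto $\mathbb{R}$. Let $(u_j)_{j\geq1}$ be dense in the unit sphere of $E$. For each $j$ let $(v_{jn})_{n\geq1}$ be an orthonormal sequence orthogonal to $u_j$. With $t_n=2^{n+1}/n$, give mass $2^{-j-n-1}$ to
$$A_{jn}=f^{-1}\big(t_n(u_j\otimes v_{jn}+v_{jn}\otimes u_j)\big).$$
These masses add up to $\frac12$. By the inequalities of Cauchy--Schwarz and Bessel,
$$\sum_{j,n}2^{-j-n-1}|\ip{f(A_{jn})y}{y}|\leq2\|y\|\sum_j2^{-j}\sum_n\frac{|\ip{y}{v_{jn}}|}{n}<\infty.$$
So $\sum_{j,n}2^{-j-n-1}f(A_{jn})$ converges weakly to some $N\in S(E)$. Fix $J\in S(E)$ which is neither positive nor negative semidefinite, and give mass $\frac12$ to $f^{-1}(2J-2N)$. For the resulting measure $\int f(A)\,d\sigma=J$.

No scalar operator $cI$ is a solution, since that would imply $J\geq0$ if $c\geq1$ and $J\leq0$ if $c\leq1$. Let $X\in\PP$ be nonscalar and $r=d_\infty(I,X)$. By density some $u_j$ is not an eigenvector of $X$, so there is $y\perp u_j$ with $\ip{Xy}{u_j}\neq0$. We have $f^\pm(A_{jn})=\frac12t_n(u_j\pm v_{jn})\otimes(u_j\pm v_{jn})$. So \eqref{eq:pq}, \eqref{eq:split} and \eqref{eq:harnack} give
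$$\ip{\Psi_f(X,A_{jn})y}{y}\leq e^r\Big(\|y\|^2+\frac{t_n}2|\ip{y}{v_{jn}}|^2\Big)-e^{-r}\frac{t_n}2|\ip{Xy}{u_j-v_{jn}}|^2.$$
Multiply by $2^{-j-n-1}$ and sum over $n$. The positive terms have a finite sum. The negative terms do not, because $\ip{Xy}{v_{jn}}\to0$ and $\sum1/n=\infty$. Hence the integrand of \eqref{eq:GKEf} is not weakly integrable at $X$, and $X$ is not a solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
(1) Sufficiency is Proposition~\ref{P:unique} with $A=B$, and necessity is Proposition~\ref{P:tree}.

(2) Let $\mu=\delta_f\times\sigma$ be absolutely integrable. If $f$ is unbounded at both ends, Corollary~\ref{C:exist} applies. We claim that $\tau_+(\mu)=0$ if $f$ is tame at $\infty$. This is clear when $f(\infty)<\infty$. Otherwise, taking $X=cI$ in the definition of $\tau_+$ and using Lemma~\ref{L:tame}(1), we get $\tau_+(\mu)\leq c^{-\gamma}\|\int f^+(A)\,d\sigma\|$ for all $c\geq1$, which proves the claim. By duality, \eqref{eq:criterion} therefore holds when $f$ is tame at both ends. In all remaining cases $f$ is bounded at one end and not tame at the other, and Proposition~\ref{P:simplex} or its dual gives a counterexample.

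(3) If $f$ is bounded at one end, the two integrability conditions agree by Remark~\ref{R:extreme}, and (2) applies. Otherwise Proposition~\ref{P:star} gives a counterexample.
\end{proof}

\section{Resolvent iterations and the strong law of large numbers}
Fix $g\in\LL$. For $\lambda>0$, $(f,A)\in\LL\times\PP$ and $X\in\PP$ let $J_\lambda^{f,A}(X)$ be the solution $Z$ of
$$\lambda f(Z^{-1/2}AZ^{-1/2})+g(Z^{-1/2}XZ^{-1/2})=0.$$
For $g=\log$ this is the resolvent of \cite{lekapalfia}. It is the mean of a two-point measure, so it exists, is unique, and increases with $X$ and $A$. By \eqref{eq:congr} we have $J_\lambda^{f,cA}(cX)=cJ_\lambda^{f,A}(X)$ for $c>0$. Consequently
\begin{equation}\label{eq:subhom}
J_\lambda^{f,A}(cX)\leq cJ_\lambda^{f,A}(X)\qquad(c\geq1),
\end{equation}
and $J_\lambda^{f,A}$ is nonexpansive for $d_\infty$.

We group the steps of \eqref{eq:recursion} into short blocks, as in the ODE method of stochastic approximation \cite{kushnerclark}. That method usually requires the iterates to be bounded in advance. Here \eqref{eq:subhom} makes this unnecessary, since an estimate at one point $\alpha I$ carries over to all its larger multiples.

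\begin{lemma}\label{L:block}
There are absolute constants $\eta_0,C>0$ with the following property. Let $J_k=J_{\lambda_k}^{f_k,A_k}$ for $1\leq k\leq N$, and suppose that $\eta:=\sum_k\lambda_k(1+\|f_k(A_k)\|)\leq\eta_0$. Then
$$\Big\|J_N\circ\cdots\circ J_1(I)-I-\sum_{k=1}^N\lambda_kf_k(A_k)\Big\|\leq C\eta^2.$$
\end{lemma}
\begin{proof}
All implied constants below are absolute, and $\eta_0$ is taken sufficiently small. Put $\eta_k=\lambda_k(1+\|f_k(A_k)\|)$, $U_0=I$, and for $1\leq k\leq N$
$$U_k=I+\sum_{j\leq k}\lambda_jf_j(A_j),\qquad W_k=-\lambda_kf_k(U_k^{-1/2}A_kU_k^{-1/2}).$$
Then $\|U_k-I\|\leq\eta$, and $W_k=O(\eta_k)$ by Lemma~\ref{L:lipschitz}(1). By \eqref{eq:bounds} the inverse function $g^{-1}$ is defined on $[-\frac12,\frac12]$, where it satisfies
$$1+w\leq g^{-1}(w)\leq(1-w)^{-1}\leq1+w+2w^2.$$
So $V_k:=U_k^{1/2}g^{-1}(W_k)U_k^{1/2}$ belongs to $\PP$, and $J_k(V_k)=U_k$ by the definition of $J_k$. By Lemma~\ref{L:lipschitz}(3),
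$$V_k=U_k-\lambda_k\Psi_{f_k}(U_k,A_k)+O(\eta_k^2)=U_{k-1}+O(\eta\eta_k).$$
Near $I$ the norm distance and $d_\infty$ are comparable. Since $J_k$ is nonexpansive, $Z_k:=J_k\circ\cdots\circ J_1(I)$, with $Z_0=I$, satisfies
$$d_\infty(Z_k,U_k)\leq d_\infty(Z_{k-1},V_k)\leq d_\infty(Z_{k-1},U_{k-1})+O(\eta\eta_k).$$
Summing over $k$ gives $d_\infty(Z_N,U_N)=O(\eta^2)$, and the lemma follows.
\end{proof}

The convergence itself is a deterministic fact.

\begin{proposition}\label{P:deterministic}
Let $\int\|f(A)\|\,d\mu<\infty$ and $\Lambda(\mu)=I$. Let $(f_n,A_n)$ be a sequence in $\LL\times\PP$ such that for every rational $\alpha>0$
$$\frac1n\sum_{k=1}^nf_k(A_k/\alpha)\to K_\mu(\alpha I)\quad\text{in norm,}$$
and $\frac1n\sum_{k=1}^n\|f_k(A_k/\alpha)\|$ has a finite limit. Then the sequence \eqref{eq:recursion} converges to $I$ for every $S_0\in\PP$.
\end{proposition}
\begin{proof}
Write $J_k=J_{1/k}^{f_k,A_k}$, so that $S_k=J_k(S_{k-1})$. Fix a rational $\alpha>1$. The continuous function $(f,x)\mapsto f(x)-f(x/\alpha)$ is positive, so it has a positive minimum on each compact set $\LL\times[e^{-r},e^r]$. Since $K_\mu(I)=0$, it follows that $K_\mu(\alpha I)\leq-\delta I$ for some $\delta\in(0,1)$.

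Put $F_k=f_k(A_k/\alpha)$ and $L=\lim\frac1n\sum_{k\leq n}(1+\|F_k\|)$. Let $0<\varepsilon<1$, and write $m'=\lceil(1+\varepsilon)m\rceil$. As $m\to\infty$,
$$\frac1m\sum_{m<k\leq m'}F_k\to\varepsilon K_\mu(\alpha I),\qquad\frac1m\sum_{m<k\leq m'}(1+\|F_k\|)\to\varepsilon L.$$
For $m\geq1/\varepsilon$ we have $0\leq\frac1m-\frac1k\leq\frac{2\varepsilon}m$ in these sums. Hence for all $m$ from some $m_0$ on,
$$\sum_{m<k\leq m'}\frac{1+\|F_k\|}k\leq2\varepsilon L,\qquad\sum_{m<k\leq m'}\frac{F_k}k\leq(-\varepsilon\delta+5\varepsilon^2L)I.$$
We apply Lemma~\ref{L:block} to the operators $A_k/\alpha$ and multiply by $\alpha$. If $\varepsilon$ is small enough in terms of $\delta$ and $L$, then for $m\geq m_0$
\begin{align}
J_{m'}\circ\cdots\circ J_{m+1}(\alpha I)&\leq(1-\varepsilon\delta/2)\alpha I,\label{eq:drop}\\
J_n\circ\cdots\circ J_{m+1}(\alpha I)&\leq(1+3\varepsilon L)\alpha I\qquad(m<n\leq m').\label{eq:inside}
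\end{align}

Let $m_{j+1}=m_j'$ and $u_j=\max\{\alpha,\|S_{m_j}\|\}$. Then $S_{m_j}\leq(u_j/\alpha)\,\alpha I$ with $u_j/\alpha\geq1$. By monotonicity, \eqref{eq:subhom} and \eqref{eq:drop},
$$u_{j+1}\leq\max\{\alpha,(1-\varepsilon\delta/2)u_j\}.$$
Hence $u_j=\alpha$ for all large $j$, and \eqref{eq:inside} gives $\limsup_n\|S_n\|\leq(1+3\varepsilon L)\alpha$. Letting $\varepsilon\to0$ and then $\alpha\to1$, we obtain $\limsup_n\|S_n\|\leq1$.

The inverses $S_n^{-1}$ satisfy \eqref{eq:recursion} for $g^*$ and $(f_n^*,A_n^{-1})$, and the latter sequence satisfies our hypotheses for $\mu^*$. So $\limsup_n\|S_n^{-1}\|\leq1$ as well, and $d_\infty(S_n,I)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}]
(1) The mean $\Lambda(\mu)$ exists by Corollary~\ref{C:exist}. By \eqref{eq:congr} and Lemma~\ref{L:lipschitz}(1) we may assume that it equals $I$. For each $\alpha>0$ the sequence $f_n(A_n/\alpha)$ is stationary, ergodic and almost surely separably valued, and its norm is integrable by Lemma~\ref{L:lipschitz}(1). The averages of such a sequence converge to its expectation in norm almost surely. This is Birkhoff's theorem for Bochner integrable functions \cite[Section 4.2]{krengel}, which follows from the scalar one by approximation with simple functions. The scalar theorem applies to the norms. So the countably many hypotheses of Proposition~\ref{P:deterministic} hold almost surely.

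(2) Suppose that $d_\infty(I,S_n)\leq r$ for all $n$. By \eqref{eq:bounds} the second term in \eqref{eq:recursion} has norm at most $e^{2r}$, so Lemma~\ref{L:lipschitz}(2) gives $\|f_n(A_n)\|\leq e^{2r}(1+ne^{2r})$. On the other hand, the probabilities of the independent events $\{\|f_n(A_n)\|>cn\}$ have an infinite sum for every $c>0$. By the second Borel--Cantelli lemma $\limsup_n\|f_n(A_n)\|/n=\infty$ almost surely. Hence $(S_n)$ is almost surely unbounded.
\end{proof}

\begin{remark}
Periodic sequences satisfy the hypotheses of Proposition~\ref{P:deterministic}, with $\mu$ the empirical measure of one period, normalized by a congruence. So the same proof yields the deterministic ``nodice'' theorem for these means, cf.\ \cite{limpalfiaSLLN,lekapalfia}. An ergodic theorem for inductive means in Hadamard spaces is given in \cite{antezana}.
\end{remark}

\section{Conclusion}
Theorem~\ref{main1} and Remark~\ref{R:extreme} settle the equation
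$$\int_{[0,1]\times\PP}\ell_s\big(X^{-1/2}AX^{-1/2}\big)\,d\mu(s,A)=0$$
of \cite[Section 6]{palfia} for all Borel probability measures. Its left hand side is defined either nowhere or on all of $\PP$. In the second case it has one zero if \eqref{eq:criterion} holds and none otherwise, and the zero is the norm limit of every orbit of $T_\mu$.

Cancellation between $f^+(A)$ and $f^-(A)$ can make the integral in \eqref{eq:GKEf} converge for further measures. For these, Theorem~\ref{main2} classifies the functions $f$ rather than the individual measures. Proposition~\ref{P:tree} shows that in this range the Karcher equation alone no longer defines a mean.

\end{document}
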